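\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title{Nonparametric Analysis of Short Panels:\\ Two Observations per Consumer Reveal Rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask what a panel with $T$ observations per consumer reveals about a population with stable and arbitrarily heterogeneous demand. With three or more goods, no fixed number of observations is enough to verify rationality consumer by consumer. We show that two observations nevertheless determine whether the whole population is rational, provided that demand is continuous and income effects are bounded, as they are for normal goods. The test combines the weak axiom with a moment condition that recovers the mean squared asymmetry of individual Slutsky matrices. The bound on income effects is itself testable, and without it no finite $T$ suffices. Welfare is harder to learn than rationality. No finite $T$ identifies average compensating variation, and the worst-case length of its identified set is of exact order $T^{-2}$ for any number of goods.
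\end{abstract}

\section{Introduction}
How many times must we observe each consumer to learn whether consumers maximize utility? The two classical approaches sit at opposite extremes. Afriat (1967) follows one consumer across many budgets. McFadden and Richter (1990) and Kitamura and Stoye (2018) observe many consumers once each. Kashaev and Aguiar (2022, henceforth KA) join the two in the Dynamic Random Utility Model (DRUM), whose primitive is the joint distribution of choices along paths of budgets. We use their primitive to find out what each additional period is worth.

Both extremes suggest that panels must be long. A cross-section can look rational when nobody in it is (Becker, 1962; Im and Rehbeck, 2021). A time series of length $T$ exposes only revealed preference cycles of length at most $T$. With three or more goods, the shortest cycle of an irrational consumer can be arbitrarily long (Gale, 1960; Shafer, 1977; Peters and Wakker, 1996). In particular, two choices made by one person can test only the weak axiom, and they say nothing about transitivity.

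Our main result is that two periods are enough. Suppose that demand functions are continuous and stable over time, and that income effects are bounded. If a two-period panel can be generated by a population of rational consumers, then \emph{every} population that generates it consists of rational consumers (Theorem~\ref{t:main}). We give explicit necessary and sufficient conditions for this to happen. They hold for any number of goods, with no differentiability and no restriction on the dimension of heterogeneity. The reason is that pairs of choices made by different people, none of which contains a cycle, jointly identify the mean square of the \emph{individual} violations of Slutsky symmetry.

The result cannot be improved in the obvious directions. One period is not enough. If demand is only H\"older continuous in income, then for every $T$ some fully rational population and some fully irrational one generate the same panel (Theorem~\ref{t:rough}). No finite $T$ identifies the share of rational consumers.

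We also determine what panels reveal about welfare. Hausman and Newey (2016) show that a cross-section does not identify the average welfare effect of a price change. We show that no finite panel does, and that with normal goods the worst-case length of the identified set is of exact order $T^{-2}$ (Theorem~\ref{t:welfare}).

KA show that constant preferences rule out cycles along every budget path. In two periods this is the weak axiom, and Theorem~\ref{t:main} supplies the missing condition. Kashaev, Aguiar, Pl\'avala and Gauthier (2023) characterize when \emph{some} rational population with changing preferences generates a panel on finitely many budgets. Our question is whether the \emph{actual} population is rational. Cross-sectional implications of the Slutsky conditions are studied by Dette, Hoderlein and Neumeyer (2016), Maes and Malhotra (2024), and Gunsilius and Sithole (2025). The closest observation to ours is due to Kono (2025), who notes that two choices per consumer identify the average Slutsky matrix. Asymmetries of opposite signs cancel in that average, so it cannot certify anyone's rationality. The quantity we identify is a population version of the Slutsky norm that Aguiar and Serrano (2017) define for a known demand function. On welfare, Gauthier, Maes and Malhotra (2025) obtain local approximations from cross-sections, and Chernozhukov et al.\ (2026) develop estimators for nonseparable panel models. We know of no earlier sharp rate in $T$ for our problem. Borrowed techniques are credited next to the results that use them.

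Section~\ref{s:setup} describes the setup and Section~\ref{s:char} gives the characterization. Section~\ref{s:smooth} derives a simple estimator for smooth demand. Section~\ref{s:limits} establishes the limits of the characterization, Section~\ref{s:welfare} treats welfare, and Section~\ref{s:conc} concludes. Proofs are in Appendix~\ref{s:proofs}.

\section{Setup}\label{s:setup}
There are $K\ge2$ goods. A budget is a pair $a=(p,w)\in\A=\R^K_{++}\times\R_{++}$ of prices and income. A \emph{demand function} is a continuous map $x:\A\to\R^K_+$ with $p\cdot x(p,w)=w$. A \emph{population} is a Borel probability measure on the demand functions, with the topology of locally uniform convergence.

\begin{definition}[Rationality]
A demand function is rational if it satisfies the strong axiom: whenever $a_{m+1}=a_1$ and $p_{i+1}\cdot x(a_i)\le w_{i+1}$ for $i=1,\dots,m$, the bundles $x(a_1),\dots,x(a_m)$ coincide. A population is rational if almost all of its members are.
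\end{definition}

The strong axiom holds if and only if $x$ maximizes a complete and transitive preference (Richter, 1966). Equivalently, on every finite set of budgets $x$ maximizes a continuous, strictly concave and monotone utility (Matzkin and Richter, 1991). On finitely many budgets, a rational population is thus what KA call a constant DRUM.

\begin{definition}[Panel]
The $T$-period panel generated by a population is the family $\rho$ of joint distributions of $(x(a_1),\dots,x(a_T))$, indexed by the budget paths $(a_1,\dots,a_T)\in\A^T$.
\end{definition}

As in KA, budget paths are assigned independently of preferences. Each consumer faces only one path. We take $\rho$ as known on all paths, so our theorems concern identification. Stability of demand over time is testable with two periods. If the demand functions of the two periods differ with positive probability, then by continuity so do the two choices on some path $(a,a)$.

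\begin{definition}[Bounded income effects]
A population has bounded income effects if for every compact $B\subset\A$ there is $L_B<\infty$ such that, almost surely,
\begin{equation}\label{e:lip}
|x(p,w)-x(p,w')|\le L_B|w-w'|\quad\text{for all }(p,w),(p,w')\in B.
\end{equation}
\end{definition}

Goods are \emph{normal} if $x$ is nondecreasing in $w$. This implies \eqref{e:lip}, because the demand for good $k$ then rises by at most $1/p_k$ per unit of income. By continuity it suffices to check \eqref{e:lip} on countably many pairs of budgets. Hence the two-period panel reveals whether income effects are bounded.

\section{Characterization of Rational Populations}\label{s:char}
The characterization has two conditions. The first is familiar.

\begin{definition}[Weak axiom]
A two-period panel satisfies the weak axiom if, for all $a,a'\in\A$, the event $\{p\cdot x(a')<w,\ p'\cdot x(a)<w'\}$ has probability zero.
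\end{definition}

For the second, let $y:\A\to\R^K$ be continuously differentiable. Its Slutsky matrix is $S=D_py+y_wy^\top$, and its \emph{asymmetry} is $A[y]=S-S^\top$. An off-diagonal entry of $A[y]$ involves a budget and changes in two different prices, so it appears to require three observations. Its square does not. For a field $M$ of symmetric matrices, define
\begin{equation}\label{e:Q}
\begin{split}
Q(y,M)={}&\|D_py-(D_py)^\top\|^2+2y_w\cdot(2\dv M-\nabla\tr M)\\
&-2(\tr M_w)\dv y+\|M_w\|^2-(\tr M_w)^2 .
\end{split}
\end{equation}
Here $\nabla$ and $\dv$ act on prices, $\dv M$ is taken row by row, and $\|\cdot\|$ is the Frobenius norm. A direct computation, given in the appendix, shows that
\begin{equation}\label{e:id}
\|A[y]\|^2=Q(y,yy^\top).
\end{equation}
The form $Q$ is quadratic in the first derivatives of $(y,M)$ and has \emph{constant} coefficients. The expected product of two derivatives is a mixed derivative of a cross-moment at two budgets, and such moments are observed.

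To dispense with differentiability, fix a smooth probability density $k$ supported in the unit ball of $\R^{K+1}$. Let $f^\eps$ be the convolution of $f$ with $k_\eps=\eps^{-K-1}k(\cdot/\eps)$. A \emph{weight} is a smooth, compactly supported function $\psi\ge0$ on $\A$. For small $\eps$, put
\[
\Lambda_\eps(\psi)=\E\int\psi(a)\,Q\big(x^\eps,(xx^\top)^\eps\big)(a)\,da .
\]
Expanding the convolutions writes $\Lambda_\eps(\psi)$ as an integral, over pairs $(a,a')$, of moments of $(x(a),x(a'))$ of degree at most two in each choice. It is therefore a known linear function of the two-period panel.

\begin{definition}[Pairwise symmetry]
A two-period panel satisfies pairwise symmetry if $\Lambda_\eps(\psi)\to0$ as $\eps\to0$ for every weight $\psi$.
\end{definition}

\begin{theorem}\label{t:main}
Let $\rho$ be the two-period panel of a population with bounded income effects. The following are equivalent:
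\begin{enumerate}
\item Some rational population generates $\rho$.
\item Every population that generates $\rho$ is rational.
\item $\rho$ satisfies the weak axiom and pairwise symmetry.
\end{enumerate}
Moreover, if $\rho$ satisfies the weak axiom, then $A[x]$, defined with distributional derivatives, is almost surely a locally square integrable function, and
\begin{equation}\label{e:limit}
\lim_{\eps\to0}\Lambda_\eps(\psi)=\E\int\psi\,\|A[x]\|^2\,da .
\end{equation}
\end{theorem}

The proof has three steps. First, the weak axiom makes demand nearly monotone in prices. This forces bounded variation, as in Alberti and Ambrosio (1999). Second, smoothing does not commute with the product $xx^\top$, but the error vanishes. We use the commutator estimate of Constantin, E and Titi (1994). Third, zero asymmetry is equivalent to rationality at this level of regularity. This is a version of the integrability theorem of Hurwicz and Uzawa (1971); see Berger and Meyers (1971) and Hosoya (2022) for nonsmooth versions. We prove the one we need.

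Preferences may also evolve, as in DRUM, if they do so gradually.

\begin{corollary}\label{c:drum}
Let $(x^t)_{t\in[0,1]}$ be random demand functions, each with bounded income effects. Suppose that $t\mapsto x^t(a)$ is continuous in probability for every $a$. Then the distributions of $(x^s(a),x^t(a'))$, for $s\ne t$ and $a,a'\in\A$, determine for every $t$ whether $x^t$ is almost surely rational.
\end{corollary}

Indeed, letting $s\to t$ recovers the two-period panel of $x^t$.

\section{The Smooth Setup: An Experiment with Two Questions}\label{s:smooth}
For smooth demand, the right-hand side of \eqref{e:limit} has a simple estimator. Fix a weight $\psi$, a compact box $B\subset\A$ containing its support, and a small $h>0$. For each subject, draw $a$ uniformly from $B$ and record the choice $y=x(a)$. Draw $v\in\R^K$ with independent coordinates that equal $\sqrt3$, $0$ and $-\sqrt3$ with probabilities $1/6$, $2/3$ and $1/6$. Then offer the compensated budget $a'=(p+hv,(p+hv)\cdot y)$ and record $\Delta=(x(a')-y)/h$.

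Let $\mathcal D=y\cdot\nabla+\frac12|y|^2\partial_w$, with $y$ treated as a constant, and define
\[
Z=\operatorname{vol}(B)\Big[\psi\,\big(3|\Delta|^2-(v\cdot\Delta)^2\big)-2(\mathcal D\psi)\,v\cdot\Delta-\mathcal D^2\psi\Big],
\]
where $\psi$ and its derivatives are evaluated at $a$.

\begin{proposition}\label{p:smooth}
Suppose that demand functions are twice continuously differentiable, with first and second derivatives bounded near $B$ uniformly over the population. Then $Z$ is bounded uniformly in small $h$, and
\[
\E Z=\E\int\psi\,\|A[x]\|^2\,da+O(h).
\]
\end{proposition}

With $n$ subjects and $h=n^{-1/2}$, the sample mean of $Z$ has error of order $n^{-1/2}$, whatever the number of goods. The same two answers test the weak axiom, which requires $v\cdot\Delta\le0$.

\section{Limits of the Characterization}\label{s:limits}
We first recall, in the spirit of Becker (1962), why the second period is needed.

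\begin{example}[One period is not enough]
Let $\omega$ be uniform on $[0,2\pi]$. Give goods 1 and 2 the budget shares
\[
\frac1K\pm\frac1{2K}\cos\big(\omega+\lambda\log(p_1/p_2)\big),
\]
and give every other good the share $1/K$. The cross-sections do not depend on $\lambda$. If $\lambda=0$, all consumers are Cobb--Douglas. If $\lambda=3$, then for each consumer good 1 is normal and its demand somewhere rises with its own price. Nobody is rational.
\end{example}

Next, the bound on income effects cannot be relaxed even slightly in the H\"older scale.

\begin{theorem}\label{t:rough}
Let $K\ge3$ and $T\ge2$. There are finitely supported populations $\mu$ and $\nu$ that generate the same $T$-period panel, such that every member of $\mu$ is rational and no member of $\nu$ is. All of their demand functions are locally H\"older continuous in income, of every order $\alpha<1$.
\end{theorem}

The examples of Shafer (1977) defeat a search for short cycles. Theorem~\ref{t:rough} defeats every use of the panel. In the proof, compensated income around a loop of prices computes the parity of $T+1$ hidden bits, while each choice reveals at most one bit. Computing with commutators is an idea of Barrington (1989). The geometry resembles the twisting of branched surfaces in Oertel and \'Swi\k{a}tkowski (2009).

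Finally, a panel can certify that everyone is rational but not that most are.

\begin{proposition}\label{p:share}
Let $K\ge3$, $T\ge1$ and $\eps>0$. There are two populations with smooth demand and normal goods that generate the same $T$-period panel, such that the share of rational consumers is at least $1-\eps$ in one and zero in the other.
\end{proposition}

The proof uses distributions that agree on all small sets of coordinates, as in Bogdanov, Ishai, Viola and Williamson (2016). Chierichetti et al.\ (2024) apply related ideas to random utility on small menus.

\section{Welfare}\label{s:welfare}
Fix a budget $(p^0,w^0)$ and new prices $p^1$ that are not proportional to $p^0$. Let $x$ be rational with normal goods, and let $e$ be its expenditure function at the utility of $x(p^0,w^0)$. Thus $\nabla e(p)=x(p,e(p))$ and $e(p^0)=w^0$. The compensating variation is $CV(x)=e(p^1)-w^0$. Define
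\[
W(T)=\sup\,|\E_\mu CV-\E_\nu CV|,
\]
where the supremum is over rational populations $\mu,\nu$ with normal goods that generate the same $T$-period panel. This is the worst-case length of the identified set for average welfare.

\begin{theorem}\label{t:welfare}
There are constants $0<c<C$, depending only on $K$, $p^0$, $p^1$ and $w^0$, such that for every $T\ge1$,
\[
\frac{c}{T^2}\le W(T)\le\frac{C}{T^2}.
\]
\end{theorem}

Following one consumer along a chain of $T$ compensated budgets locates $CV$ with error $O(1/T)$. Combining information across consumers gains a further factor of $T$, and no method gains more. The upper bound is a statement about identification, and we make no claim about the sample size needed to attain it.

The proof approximates the error of the chain by a polynomial of degree $O(T)$ in the values of demand. The construction is classical, but its ingredients come from quantum computing. They are the polynomial method (Beals et al., 2001), the linear representation of a flow by wave functions (Joseph, 2020), truncated series for such evolutions (Berry et al., 2015), and multiscale refinement (Kimmel, Low and Yoder, 2015). Kacewicz (2006) obtains related rates for quantum solvers of differential equations, up to an arbitrarily small loss in the exponent.

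\section{Conclusion}\label{s:conc}
With stable preferences and bounded income effects, the second observation of each consumer closes the gap between rationalizing a distribution of choices and establishing that the people behind it are rational. Further observations add nothing to this question. They do narrow the bounds on average welfare, at the rate $T^{-2}$. Our results rely on rich and exogenous variation in budgets. They leave open what short panels reveal about individual rationality when preferences jump between observations.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Afriat, S. (1967). \emph{International Economic Review}, 8, 67--77.\par
Aguiar, V. and Serrano, R. (2017). \emph{Journal of Economic Theory}, 172, 163--201.\par
Alberti, G. and Ambrosio, L. (1999). \emph{Mathematische Zeitschrift}, 230, 259--316.\par
Barrington, D. (1989). \emph{Journal of Computer and System Sciences}, 38, 150--164.\par
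Beals, R., Buhrman, H., Cleve, R., Mosca, M. and de Wolf, R. (2001). \emph{Journal of the ACM}, 48, 778--797.\par
Becker, G. (1962). \emph{Journal of Political Economy}, 70, 1--13.\par
Berger, M. and Meyers, N. (1971). In \emph{Preferences, Utility, and Demand}, Harcourt Brace Jovanovich.\par
Berry, D., Childs, A., Cleve, R., Kothari, R. and Somma, R. (2015). \emph{Physical Review Letters}, 114, 090502.\par
Bogdanov, A., Ishai, Y., Viola, E. and Williamson, C. (2016). Bounded indistinguishability and the complexity of recovering secrets. \emph{CRYPTO}.\par
Chernozhukov, V., Deaner, B., Gao, Y., Hausman, J. and Newey, W. (2026). arXiv:2607.28291.\par
Chierichetti, F., Giacchini, M., Kumar, R., Panconesi, A. and Tomkins, A. (2024). Tight bounds for learning RUMs from small slates. \emph{NeurIPS}.\par
Constantin, P., E, W. and Titi, E. (1994). \emph{Communications in Mathematical Physics}, 165, 207--209.\par
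Dette, H., Hoderlein, S. and Neumeyer, N. (2016). \emph{Journal of Econometrics}, 191, 129--144.\par
Gale, D. (1960). \emph{Economica}, 27, 348--354.\par
Gauthier, C., Maes, S. and Malhotra, R. (2025). Consumer welfare under individual heterogeneity. arXiv:2303.01231.\par
Gunsilius, F. and Sithole, L. (2025). Nonparametric testability of Slutsky symmetry. arXiv:2505.05603.\par
Hausman, J. and Newey, W. (2016). \emph{Econometrica}, 84, 1225--1248.\par
Hosoya, Y. (2022). Non-smooth integrability theory. arXiv:2203.04770.\par
Houthakker, H. (1950). \emph{Economica}, 17, 159--174.\par
Hurwicz, L. and Uzawa, H. (1971). In \emph{Preferences, Utility, and Demand}, Harcourt Brace Jovanovich.\par
Im, C. and Rehbeck, J. (2021). SSRN 3767994.\par
Joseph, I. (2020). \emph{Physical Review Research}, 2, 043102.\par
Kacewicz, B. (2006). \emph{Journal of Complexity}, 22, 676--690.\par
Kashaev, N. and Aguiar, V. (2022). Nonparametric analysis of dynamic random utility models. arXiv preprint.\par
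Kashaev, N., Aguiar, V., Pl\'avala, M. and Gauthier, C. (2023). Dynamic and stochastic rational behavior. arXiv:2302.04417.\par
Kimmel, S., Low, G. and Yoder, T. (2015). \emph{Physical Review A}, 92, 062315.\par
Kitamura, Y. and Stoye, J. (2018). \emph{Econometrica}, 86, 1883--1909.\par
Kono, H. (2025). Untestability of average Slutsky symmetry. arXiv:2501.18923.\par
Maes, S. and Malhotra, R. (2024). arXiv:2407.01538.\par
Matzkin, R. and Richter, M. (1991). \emph{Journal of Economic Theory}, 53, 287--303.\par
McFadden, D. and Richter, M. (1990). In \emph{Preferences, Uncertainty, and Optimality}, Westview, 161--186.\par
Oertel, U. and \'Swi\k{a}tkowski, J. (2009). Contact structures, $\sigma$-confoliations, and contaminations in 3-manifolds. \emph{Communications in Contemporary Mathematics}, 11.\par
Peters, H. and Wakker, P. (1996). \emph{Journal of Mathematical Economics}, 25, 281--290.\par
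Richter, M. (1966). \emph{Econometrica}, 34, 635--645.\par
Shafer, W. (1977). \emph{Journal of Economic Theory}, 16, 293--309.\par}

\appendix
\section{Proofs}\label{s:proofs}
\subsection{Proof of Theorem~\ref{t:main}}
\textbf{The identity \eqref{e:id}.} Write $P=D_py$, $b=y_w$ and $M=yy^\top$. Then $A[y]=(P-P^\top)+(by^\top-yb^\top)$. The second summand has squared norm
\[
2|b|^2|y|^2-2(b\cdot y)^2=\|M_w\|^2-(\tr M_w)^2 .
\]
Twice the inner product of the two summands is $4(b\cdot Py-y\cdot Pb)$. This equals the sum of the second and third terms of \eqref{e:Q}, because $\dv M=Py+y\tr P$, $\nabla\tr M=2P^\top y$ and $\tr M_w=2b\cdot y$.

\medskip
Call a demand function \emph{regular} if it satisfies \eqref{e:lip} and there is no pair of budgets with $p\cdot x(a')<w$ and $p'\cdot x(a)<w'$. For regular $x$, if $w'>p'\cdot x(a)$ then $p\cdot x(a')\ge w$. Letting $w'$ decrease to $p'\cdot x(a)$ gives the compensated law of demand,
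\begin{equation}\label{e:law}
(p'-p)\cdot\big[x(p',p'\cdot x(a))-x(a)\big]\le0 .
\end{equation}
We write $b=x_w$, which is locally bounded, and $C=D_px-(D_px)^\top$, which is a priori only a distribution. Then $A[x]=C+bx^\top-xb^\top$.

In this subsection, constants $c$ may depend on $K$, $k$, $\psi$, the compact sets involved and the numbers $L_B$. They do not depend on $x$ or $\eps$. Note that $0\le x_i\le w/p_i$. We write $\omega(\eps)$ for the modulus of continuity of $x$ on a compact neighborhood of the set under consideration. Thus $\omega(\eps)\le c$ and $\omega(\eps)\to0$.

\begin{lemma}\label{l:bv}
Let $x$ be regular and let $B\subset\A$ be a compact box. Then $C$ is a function, and for small $\eps$ and $d$,
\[
\int_B\|C\|^2\le c,\qquad \int_B\|D_px^\eps\|\le c,\qquad \int_B|x(a+d)-x(a)|\,da\le c|d| .
\]
\end{lemma}
\begin{proof}
We have $|p'\cdot x(p,w)-w|\le c|p'-p|$. So \eqref{e:lip} and \eqref{e:law} give
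\[
(p'-p)\cdot[x(p',w)-x(p,w)]\le c_0|p'-p|^2
\]
on a slightly larger box. Smoothing preserves this inequality.

Fix $w$ and let $f(p)=(c_0+1)p-x^\eps(p,w)$. Write $Df=H+V$ with $H$ symmetric and $V$ antisymmetric. Then $H\succeq I$. Hence $f$ is injective, $\det Df>0$, and all singular values of $Df$ are at least one. Since $f$ is bounded, the change of variables formula gives $\int\det Df\,dp\le c$. The operator norm of $Df$ is at most $\det Df$, which proves the second bound.

In a basis in which $H$ is diagonal, with entries $h_i\ge1$,
\[
\det Df=\det H\,\det\big(I+H^{-1/2}VH^{-1/2}\big)\ge\det H\sum_{i<j}\frac{V_{ij}^2}{h_ih_j}\ge\tfrac12\|V\|^2 .
\]
Here we used that $\det(I+U)\ge1+\frac12\|U\|^2$ for antisymmetric $U$. As $V=-C^\eps/2$, the functions $C^\eps$ are bounded in $L^2$, and the first bound follows by weak compactness. The second bound and \eqref{e:lip} give the third for $x^\eps$, and then for $x$.
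\end{proof}

\begin{lemma}\label{l:comm}
For regular $x$, the numbers $\int\psi\,Q(x^\eps,(xx^\top)^\eps)$ are bounded by $c$ in absolute value and converge to $\int\psi\|A[x]\|^2$.
\end{lemma}
\begin{proof}
Let $B$ be a box containing the support of $\psi$, and let $r=(xx^\top)^\eps-x^\eps(x^\eps)^\top$. For every constant vector $\bar y$,
\[
r=\big((x-\bar y)(x-\bar y)^\top\big)^\eps-(x^\eps-\bar y)(x^\eps-\bar y)^\top .
\]
Differentiate at $a$ and then set $\bar y=x(a)$. Putting the derivative on the kernel gives
\[
|D_pr(a)|\le c\,\omega(\eps)\int|Dk_\eps(d)|\,|x(a-d)-x(a)|\,dd .
\]
By Lemma~\ref{l:bv}, $\int_B|D_pr|\le c\,\omega(\eps)$. Putting the income derivative on $x$ instead gives $\|r_w\|\le c\,\omega(\eps)$ pointwise.

Now compare $Q(x^\eps,(xx^\top)^\eps)$ with $Q(x^\eps,x^\eps(x^\eps)^\top)=\|A[x^\eps]\|^2$. By \eqref{e:Q}, they differ by at most
\[
c\,|D_pr|+c\,\|r_w\|\,\big(1+\|D_px^\eps\|\big).
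\]
The integral of this over $B$ is at most $c\,\omega(\eps)$. Finally,
\[
A[x^\eps]=C^\eps+b^\eps(x^\eps)^\top-x^\eps(b^\eps)^\top .
\]
By Lemma~\ref{l:bv}, this is bounded by $c$ in $L^2(B)$ and converges there to $A[x]$.
\end{proof}

Along a piecewise $C^1$ price path $p(s)$, $s\in[0,1]$, \emph{compensated income} solves $E'=x(p(s),E)\cdot p'(s)$. Since $|E'|\le cE$, it stays in a compact subset of $\R_{++}$. It is unique if $x$ is locally Lipschitz in income, uniformly along the path. The next argument goes back to Houthakker (1950).

\begin{lemma}\label{l:loop}
If $x$ is rational and locally Lipschitz in income uniformly along a closed price path, then $E(1)=E(0)$.
\end{lemma}
\begin{proof}
Reversing the path if necessary, suppose that $E(1)<E(0)$. Set $w_0=E(0)$ and $w_{i+1}=p((i+1)/n)\cdot x(p(i/n),w_i)$. This is an Euler scheme, so $w_n\to E(1)$. Each bundle is affordable at the next budget. For large $n$, the last bundle costs strictly less than $w_0$ at the first prices. This violates the strong axiom.
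\end{proof}

\begin{lemma}\label{l:int}
A regular $x$ is rational if and only if $A[x]=0$ almost everywhere.
\end{lemma}
\begin{proof}
\emph{Sufficiency.} If $A[x]=0$, then $C^\eps=-(bx^\top-xb^\top)^\eps$. Thus $A[x^\eps]$ equals $b^\eps(x^\eps)^\top-(bx^\top)^\eps$ minus its transpose. It follows that $\|A[x^\eps]\|\le c\,\omega(\eps)$ on compact sets.

Fix a budget $\bar a=(\bar p,\bar w)$. For a price $p$, let $v=p-\bar p$ and $p_s=\bar p+sv$. Let $e(p)$ be compensated income at the end of this segment, starting from $\bar w$. Let $E^\eps(s,p)$ solve the same equation with $x^\eps$ in place of $x$. By Gronwall's inequality, $E^\eps(1,\cdot)\to e$ locally uniformly. Put
\[
g(s)=\nabla_pE^\eps(s,p)-s\,x^\eps(p_s,E^\eps(s,p)).
\]
Then $g(0)=0$, and differentiation gives $g'=(b^\eps\cdot v)g-sA[x^\eps]v$. Hence $g(1)\to0$ locally uniformly in $p$. So $e$ is $C^1$ and $\nabla e(p)=x(p,e(p))$. Denote this solution by $e_{\bar a}$. By uniqueness along segments, two such solutions either coincide or are strictly ordered everywhere.

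Each solution $e$ is concave. To see this, let $\phi(s)=e(p+sv)$. By \eqref{e:law} and \eqref{e:lip}, for small $t>0$,
\[
\phi'(s+t)\le\phi'(s)+c\,|\phi(s+t)-\phi(s)-t\phi'(s)|=\phi'(s)+o(t).
\]
So the continuous function $\phi'$ is nonincreasing. Concavity and the budget identity give $e_a(p')\le p'\cdot x(a)$ for all $p'$.

If $x(a)$ is affordable at $a'$, then $e_a(p')\le w'=e_{a'}(p')$, and so $e_a\le e_{a'}$. Along a cycle, all these functions therefore equal a single $e$. For consecutive budgets $a,a'$ of the cycle, the nonnegative function $q\mapsto q\cdot x(a)-e(q)$ vanishes at $p'$. Thus $x(a)=\nabla e(p')=x(a')$.

\emph{Necessity.} Fix $\bar p$. Let $e(p,u)$ be compensated income at $p$, starting from $(\bar p,u)$. By Lemma~\ref{l:loop} it does not depend on the path, so $\nabla_pe=x(p,e)$. By Gronwall's inequality, $u\mapsto e(p,u)$ is an increasing bijection of $\R_{++}$ that is locally bi-Lipschitz, locally uniformly in $p$. Put $J=\partial_ue$ and $J_h=(e(p,u+h)-e(p,u))/h$. Then $J_h$ is $C^1$ in $p$. As $h\to0$, we have $J_h\to J$ and $\nabla_pJ_h\to b(p,e)J$, boundedly and almost everywhere.

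Let $\phi$ be a test function on $\A$, and let $\chi=\phi(p,e(p,u))J_h$. For fixed $u$, the field $x(p,e(p,u))$ is a gradient. Therefore
\[
\int(x_i\,\partial_j\chi-x_j\,\partial_i\chi)\,dp=0 .
\]
The terms containing $\phi_w$ cancel. Integrate over $u$, let $h\to0$, and substitute $w=e(p,u)$, so that $dw=J\,du$. We obtain
\[
\int\big[x_i\,\partial_j\phi-x_j\,\partial_i\phi+\phi\,(x_ib_j-x_jb_i)\big]\,dp\,dw=0 .
\]
The left-hand side is $-\int\phi\,A[x]_{ij}$.
\end{proof}

\textbf{Completion of the proof.} Every population that generates $\rho$ has bounded income effects. If $\rho$ satisfies the weak axiom, then almost every member of such a population is regular. This is because a strict violation at one pair of budgets persists at nearby pairs with rational coordinates. Lemmas~\ref{l:bv} and~\ref{l:comm} and dominated convergence then give \eqref{e:limit}.

Under (i), the weak axiom holds, and Lemma~\ref{l:int} and \eqref{e:limit} give (iii). Under (iii), take any population that generates $\rho$, and apply \eqref{e:limit} to countably many weights whose positivity sets cover $\A$. Almost surely $A[x]=0$ almost everywhere, so Lemma~\ref{l:int} gives (ii). Clearly (ii) implies (i). \qed

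\subsection{Proof of Proposition~\ref{p:smooth}}
We have $\Delta=Sv+O(h)$, so $Z$ is bounded. The vector $v$ has the moments of a standard normal vector up to order four. Hence $\E_v[v\cdot Sv]=\tr S$ and
\[
\E_v\big[3|Sv|^2-(v\cdot Sv)^2\big]=2\|S\|^2-(\tr S)^2-\tr(S^2)=\|S-S^\top\|^2-\sigma,
\]
where $\sigma=(\tr S)^2-\tr(S^2)$.

Let $V=(x,|x|^2/2)$. Its Jacobian is the product $\binom{I}{x^\top}(D_px,\ x_w)$. Reversing the factors gives $S$, so $\det(I+tDV)=\det(I+tS)$. For small $t$, a change of variables yields
\[
\int\psi(a+tV(a))\det(I+tS)\,da=\int\psi\,da .
\]
The coefficient of $t^2$ on the left must vanish. That is, $\int\psi\sigma=-\int\big(2(\mathcal D\psi)\tr S+\mathcal D^2\psi\big)$. Combining these formulas proves the claim. \qed

\subsection{Two Constructions}
\textbf{Perturbations of Cobb--Douglas demand.} Use the coordinates
\[
z_i=\log(p_i/p_K)\quad(i<K),\qquad \xi=\log w-\frac1K\sum_{i=1}^K\log p_i .
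\]
Given a continuous $F(z,\xi)\in\R^{K-1}$ with $|F|\le K^{-2}$, let $x_F$ have budget shares $1/K+F_i$ for $i<K$ and $1/K-\sum_iF_i$ for good $K$. Compensated income then obeys $d\xi=F\cdot dz$. Goods are normal if $F$ and $F_\xi$ are small enough.

\begin{lemma}\label{l:leaves}
There is $c_K>0$ with the following property. Suppose that a pointwise ordered family of $C^2$ functions $h(z)$ has graphs that cover $\R^{K-1}\times\R$. Suppose also that each $h$ satisfies $\nabla h=F(z,h)$ and $|\nabla h|,\|D^2h\|\le c_K$. Then $x_F$ is rational.
\end{lemma}
\begin{proof}
Let $e_h(p)=e^{h(z)}\prod_ip_i^{1/K}$. This function is homogeneous of degree one, and $\nabla e_h=x_F(p,e_h)$. The symmetric matrix $(p_ip_j\partial_{ij}e_h/e_h)$ annihilates the vector of ones. It is within $O(c_K)$ of its value at $h=0$, which is negative definite on the orthogonal complement of that vector. So for small $c_K$ we have $e_h(p')<p'\cdot\nabla e_h(p)$ unless $p'$ is proportional to $p$.

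For each budget $a$, choose $h_a$ with $e_{h_a}(p)=w$. Suppose that $x_F(a)$ is affordable at $a'$ and differs from $x_F(a')$. Then $e_{h_a}(p')<w'$. For nonproportional prices this follows from the strict inequality above, and for proportional prices it follows from homogeneity. Thus $h_a$ precedes $h_{a'}$ strictly in the order. A cycle would remain a cycle after deleting consecutive repeated bundles, so none exists.
\end{proof}

\textbf{A flow that computes parity.} Let $N=T+1$ and $\kappa\in(0,1]$. Let $\chi\ge0$ be smooth, supported in $(0,1)$, and of integral one. For $\beta\in\{0,1\}^N$, define
\begin{gather*}
U(t)=\sum_{i=1}^N\beta_iN\chi(Nt-i+1),\qquad V(t,q)=\kappa\chi(t)\cos(\pi q),\\
G_\beta(\tau,q)=4\big[U(4\tau)+V(4\tau-1,q)-U(4\tau-2)-V(4\tau-3,q)\big].
\end{gather*}
This function is smooth and vanishes for $\tau$ outside a compact subset of $(0,1)$. It satisfies
\begin{equation}\label{e:G}
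|G_\beta|\le cN,\qquad|\partial_\tau G_\beta|\le cN^2,\qquad|\partial_qG_\beta|\le c\kappa .
\end{equation}
Let $g$ be the time-$\kappa$ flow of $q'=\cos(\pi q)$, and let $m=\sum_i\beta_i$. Over $[0,1]$, the equation $q'=G_\beta(\tau,q)$ translates by $m$, applies $g$, translates by $-m$, and applies $g^{-1}$. Translation by $m$ multiplies $\cos(\pi q)$ by $(-1)^m$. So the time-one map is the identity if $m$ is even, and it is $g^{-2}$ if $m$ is odd. In the odd case it sends $0$ to a number $q_*<0$ that depends only on $\kappa$.

At each $\tau$, the function $G_\beta(\tau,\cdot)$ depends on at most one bit of $\beta$. Any $T$ bits have the same distribution whether $\beta$ is uniform on the even strings or on the odd strings. Therefore, if demand at each budget depends on $\beta$ only through one $G_\beta(\tau,\cdot)$, the \emph{even} and \emph{odd} populations generate the same $T$-period panel.

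\subsection{Proof of Theorem~\ref{t:rough}}
Take $\kappa=1$ and extend $G_\beta$ periodically in $\tau$. Let $(r,2\pi\tau)$ be polar coordinates for $(z_1,z_2)$. Define
\[
\delta=\lambda\exp\Big(-\frac{1}{(r-1)(2-r)}\Big)\quad\text{for }1<r<2,
\]
and $\delta=0$ elsewhere. Let $\theta(q)=(2/\pi)\arctan q$, and set
\[
F(z,\xi)=\begin{cases}
\theta(q)\nabla\delta+\delta\,\theta'(q)\,G_\beta(\tau,q)\nabla\tau,&\text{if }|\xi|<\delta,\text{ where }\theta(q)=\xi/\delta,\\
\operatorname{sign}(\xi)\nabla\delta,&\text{if }|\xi|\ge\delta .
\end{cases}
\]
The function $F$ is continuous, because $\theta'(q)\to0$ as $|q|\to\infty$ and $|F|\le c(\delta+|\nabla\delta|)$. Here constants may depend on $N$.

By \eqref{e:G} and the boundedness of $\theta''/\theta'$, the product $\theta'(q)G_\beta(\tau,q)$ is Lipschitz as a function of $\theta(q)$. Hence, where $\delta>0$,
\[
|F(z,\xi)-F(z,\xi')|\le c\,(\delta+|\nabla\delta|)\min\{1,|\xi-\xi'|/\delta\}.
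\]
For every $\alpha<1$ we have $\delta+|\nabla\delta|\le c_\alpha\delta^\alpha$, so the right-hand side is at most a constant times $|\xi-\xi'|^\alpha$. Where $\delta=0$ we have $F=0$. This proves H\"older continuity in income.

Let $\beta$ be even. Then every solution of $q'=G_\beta(\tau,q)$ is periodic. Consider the functions $\delta\,\theta(q(\tau))$, one for each solution, together with the functions $\pm(\delta+t)$ for $t\ge0$. They are smooth and pointwise ordered, their graphs cover the space, and they solve $\nabla h=F(z,h)$. By \eqref{e:G}, their first two derivatives are uniformly $O(\lambda)$. For small $\lambda$, Lemma~\ref{l:leaves} shows that $x_F$ is rational.

Let $\beta$ be odd. Move $(z_1,z_2)$ once around the circle $r=3/2$, holding the remaining $z_i$ and $p_K$ fixed. On this path $\delta$ is a positive constant, so $x_F$ is locally Lipschitz in income. Compensated income that starts at $\xi=0$ ends at $\xi=\delta\,\theta(q_*)\ne0$. By Lemma~\ref{l:loop}, $x_F$ is not rational. Take $\mu$ and $\nu$ to be the even and odd populations. \qed

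\subsection{Proof of Proposition~\ref{p:share}}
Let $m\ge2$ be an integer and $N=m^T$. Choose small smooth vector fields $f_1,\dots,f_N$ in the $(z_1,z_2)$-plane that have disjoint compact supports and are not gradients. For $I\subseteq\{1,\dots,N\}$, let $F=\sum_{i\in I}f_i$. Then $x_F$ is smooth and linear in income. By Lemma~\ref{l:loop}, it is rational only if $I$ is empty, in which case it is Cobb--Douglas.

If $I$ is a uniformly random set of size $n$, every probability in the $T$-period panel is a polynomial in $n$ of degree at most $T$. Set $n_0=0$ and $n_j=m^{j-1}$ for $1\le j\le T+1$. The weights $\gamma_j=\prod_{i\ne j}(n_j-n_i)^{-1}$ alternate in sign and annihilate all such polynomials. So drawing $n=n_j$ with probability proportional to $|\gamma_j|$ gives the same panel whether $j$ ranges over even or over odd indices. The odd mixture has no rational members. For $j\ge2$ we have $|\gamma_j/\gamma_0|\to0$ as $m\to\infty$. Hence the rational share of the even mixture tends to one. \qed

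\subsection{Proof of Theorem~\ref{t:welfare}}
Constants now depend only on $K$, $p^0$, $p^1$ and $w^0$.

\textbf{Lower bound.} Relabel the goods so that $z_1$ differs between $p^0$ and $p^1$. Let $\tau$ be the affine function of $z_1$ that equals $0$ at $p^0$ and $1$ at $p^1$, and let $\tau'$ be its slope. Let $\xi_0$ be the value of $\xi$ at $(p^0,w^0)$. Set
\[
F_1=\lambda\,\tau'\,G_\beta\big(\tau,(\xi-\xi_0)/\lambda\big),\qquad F_i=0\quad(i>1),\qquad\lambda=c_0/N^2 .
\]
By \eqref{e:G}, $F=O(c_0)$ and $F_\xi=O(\kappa)$. The functions $h=\xi_0+\lambda q(\tau)$, where $q'=G_\beta(\tau,q)$, are ordered, cover the space and solve $\nabla h=F(z,h)$. Their first two derivatives are $O(c_0)$. So for small $c_0$ and $\kappa$, chosen independently of $T$, every $x_F$ is rational with normal goods.

At $p^1$, compensated income has $\xi=\xi_0$ in the even population and $\xi=\xi_0+\lambda q_*$ in the odd one. Hence $W(T)\ge c\lambda\ge c'/T^2$.

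\medskip
\textbf{Upper bound.} Since $CV$ is bounded, we may assume that $T$ is large. We construct a function of $x$ that is within $C/T^2$ of $CV(x)$ and whose mean is determined by the panel.

We use the following fact. Suppose that each of at most $T$ budgets is a continuous function of the earlier choices. Then the panel determines the joint distribution of the resulting choices. Indeed, if the budgets are rounded to a countable grid, that distribution is a sum, over fixed budget paths, of probabilities given by the panel. Now let the mesh tend to zero and use the continuity of $x$.

\emph{Step 1: a compensated chain.} Let $v=p^1-p^0$, $p_s=p^0+sv$ and $f(s,w)=v\cdot x(p_s,w)$. Put $L=\max_{i,s}|v_i|/p_{s,i}$. Then $|f|\le Lw$, and normality makes $f$ $L$-Lipschitz in $w$. By \eqref{e:law},
\begin{equation}\label{e:law2}
f(s+t,\,w+tf(s,w))\le f(s,w)\quad\text{for }t\ge0 .
\end{equation}
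Let $n=\lfloor T/2\rfloor\ge2L$ and $s_i=i/n$. Define $w_0=w^0$, $f_i=f(s_i,w_i)$ and $w_{i+1}=w_i+f_i/n$. The $w_i$ stay in a fixed compact subset of $\R_{++}$. Let $\bar e(s)$ interpolate them linearly.

For $s\in[s_i,s_{i+1})$, put $d(s)=f_i-f(s,\bar e(s))$. By \eqref{e:law2}, $d\ge0$. Applying \eqref{e:law2} at $(s,\bar e(s))$ with $t=s_{i+1}-s$ gives
\[
f_{i+1}-Lt\,d(s)\le f(s_{i+1},w_{i+1}-t\,d(s))\le f_i-d(s).
\]
Hence $d(s)\le2(f_i-f_{i+1})$, and $n\int_0^1d\le2(f_0-f_n)\le c$.

The scaled error $\eta(s)=n\,(e(p_s)-\bar e(s))$ solves
\[
\eta'=\Gamma(s,\eta):=n\big[f(s,\bar e(s)+\eta/n)-f_i\big],\qquad\eta(0)=0 .
\]
The function $\Gamma$ is $L$-Lipschitz in $\eta$, and $\Gamma(s,0)=-n\,d(s)$. By Gronwall's inequality, $|\eta(s)|\le\ell$ for a constant $\ell$. Redefine $\Gamma(s,\cdot)$ to be constant on each side outside $[-\ell,\ell]$. Then $\int_0^1\|\Gamma(s,\cdot)\|_\infty\,ds\le c$. Each value of $\Gamma$ is a function of the $n$ choices of the chain and one further choice. Since
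\[
CV=w_n-w^0+\eta(1)/n,
\]
it remains to approximate $\eta(1)$ within $c/T$ by a polynomial of degree at most $T/2$ in $\Gamma$.

\emph{Step 2: a density concentrated near $\eta(1)$.} Here $\|\cdot\|$ is the norm of $L^2(\R)$, and primes denote derivatives in $\eta$. Let $\zeta\ge0$ be a Schwartz function of integral one whose Fourier transform is supported in $[-1,1]$. Write $\zeta_R=R\,\zeta(R\,\cdot)$. For $R\ge1$, let $g=\Gamma(s,\cdot)*\zeta_R$. Then $g$ has frequencies in $[-R,R]$, and
\[
|g-\Gamma|\le c/R,\qquad|g'|\le L,\qquad|g''|\le cR .
\]
The operator $H(s)=g\,\partial_\eta+g'/2$ is skew-symmetric. Fix a smooth real $\varphi_0$ of norm one, supported in $[-1,1]$. Solve
\[
\partial_s\varphi+H\varphi=0,\qquad\varphi(0)=\sqrt R\,\varphi_0(R\,\cdot).
\]
Then $\|\varphi(s)\|=1$. The support of $\varphi$ moves with the flow of $g$. By Gronwall's inequality, $\varphi(1)$ is supported within $c_1/R$ of $\eta(1)$, where we may take $c_1\ge\ell$. Also $(\partial_s+H)\varphi'=-g'\varphi'-g''\varphi/2$, so $\|\varphi'(s)\|\le cR$.

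Let $M\ge1$ and let $\Pi$ be the projection onto frequencies in $[-(M+1)R,(M+1)R]$. The operator $\widetilde H=\Pi H\Pi$ is bounded and skew-symmetric. Let $\varphi_R$ be the time-one value of the solution of $\partial_su+\widetilde Hu=0$ with $u(0)=\varphi(0)$. Then $\varphi_R^2$ is a probability density.

To compare $\varphi_R$ with $\varphi(1)$, let $\mathcal K$ be convolution with $\zeta_{MR}$. Young's inequality gives
\[
\|\mathcal Ku-u\|\le\frac{c\|u'\|}{MR},\qquad
\|\gamma\,\mathcal Ku-\mathcal K(\gamma u)\|\le\frac{c\|\gamma'\|_\infty\|u\|}{MR}.
\]
Both $\mathcal K\varphi$ and $H\mathcal K\varphi$ lie in the range of $\Pi$. Therefore
\[
(\partial_s+\widetilde H)\mathcal K\varphi=(g\mathcal K-\mathcal Kg)\varphi'+\tfrac12(g'\mathcal K-\mathcal Kg')\varphi ,
\]
which has norm at most $c/M$. The evolution generated by $\widetilde H$ preserves norms, so $\|\varphi_R-\varphi(1)\|\le c/M$. Fix the constant $M$ so that this is at most $1/10$. Then a draw from $\varphi_R^2$ lies within $c_1/R$ of $\eta(1)$ with probability at least $99/100$.

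Iterating the integral equation for $\varphi_R$ gives
\begin{equation}\label{e:dyson}
\varphi_R=\sum_{m\ge0}(-1)^m\int_{0<t_1<\dots<t_m<1}\widetilde H(t_m)\cdots\widetilde H(t_1)\,\varphi(0)\,dt .
\end{equation}
The operator $\widetilde H(t)$ is a fixed linear function of $\Gamma(t,\cdot)$, with norm at most $cR\,\|\Gamma(t,\cdot)\|_\infty$. So the $m$-th term of \eqref{e:dyson} has norm at most $(cR)^m/m!$. For any integer $J\ge1$, truncating the series at degree $O(R+J)$ leaves an error of norm at most $4^{-J}$.

\emph{Step 3: combining scales.} For $j=0,\dots,J$, take $2(J-j)+1$ independent draws from $\varphi_{2^j}^2$, and let $m_j$ be their median. Call level $j$ \emph{bad} if $|m_j-\eta(1)|>c_12^{-j}$. This requires at least $J-j+1$ inaccurate draws, so it has probability at most
\[
2^{2(J-j)+1}\,100^{-(J-j+1)}\le25^{-(J-j)}.
\]
Set $\hat\eta_{-1}=0$. Let $\hat\eta_j$ be the point closest to $m_j$ among those within $3c_12^{-j}$ of $\hat\eta_{j-1}$. Then $|\hat\eta_J|\le6c_1$, and $\hat\eta_j=m_j$ as long as no level up to $j$ is bad. If $j$ is the first bad level, then $|\hat\eta_J-\eta(1)|\le8c_12^{-j}$. Summing over $j$, the mean of $\hat\eta_J$ over the draws is within $c2^{-J}$ of $\eta(1)$.

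This mean is the integral of a fixed bounded function against a product of $(J+1)^2$ densities. Replace each $\varphi_{2^j}$ by its truncated series. Each density changes by at most $3\cdot4^{-J}$ in $L^1$. So the integral changes by at most $c(J+1)^24^{-J}\le c'2^{-J}$. Call the result $\mathcal P(x)$. It satisfies $|\mathcal P(x)-\eta(1)|\le c2^{-J}$, and its degree in $\Gamma$ is at most
\[
c\sum_{j=0}^J(J-j+1)(2^j+J)\le c_22^J .
\]
Choose the largest $J$ with $c_22^J\le T/2$.

\emph{Step 4: the mean is identified.} Each term of $\mathcal P$ is an integral, over $t_1,\dots,t_m$ with $m\le T/2$, of a bounded multilinear form in $\Gamma(t_1,\cdot),\dots,\Gamma(t_m,\cdot)\in C[-\ell,\ell]$. The form does not depend on $x$. Interpolate these uniformly Lipschitz functions linearly on finer and finer grids. This expresses the form as a uniform limit of linear combinations of products of $m$ values of $\Gamma$. Each such product depends on at most $n+m\le T$ choices, at budgets that are continuous functions of earlier choices. By the fact stated before Step 1 and Fubini's theorem, the panel determines the mean of
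\[
w_n-w^0+\mathcal P(x)/n .
\]
This quantity is within $c2^{-J}/n\le C/T^2$ of $CV(x)$ for every rational $x$ with normal goods. Hence $W(T)\le2C/T^2$. \qed

\end{document}
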